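\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\cs}{$C(6)$}
\newcommand{\cftf}{$C(4)$--$T(4)$}
\newcommand{\ctts}{$C(3)$--$T(6)$}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Torsion subgroups via Euler's formula]{Torsion subgroups of small cancellation groups via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duda's theorem that every torsion subgroup of a \cs, \cftf, or \ctts{} small cancellation group is finite and cyclic, and of the underlying fixed point theorem for locally elliptic actions. The three conditions are treated together, with no finiteness assumptions. The argument rests on one application of Euler's formula to a graph on the sphere.
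\end{abstract}

\maketitle

\section{Introduction}

The conditions \cs, \cftf, and \ctts{} are combinatorial forms of nonpositive curvature; see \cite[Chapter V]{LS}. Nonpositive curvature is expected to rule out infinite torsion subgroups, and Haettel and Osajda \cite{HO} have formulated general conjectures to this effect. For the three classical conditions, and for possibly infinite presentations, the question was settled by Duda \cite{Duda}.

\begin{theorem}\label{thm:A}
If a group has a \cs, \cftf, or \ctts{} presentation, then each of its torsion subgroups is finite and cyclic.
\end{theorem}

The purpose of this note is to give an elementary proof. As in \cite{Duda}, the result is derived from a statement about actions. An action is \emph{locally elliptic} if each element fixes some point.

\begin{theorem}\label{thm:B}
Let a group $G$ act by automorphisms on a simply connected \cs, \cftf, or \ctts{} complex $X$, freely on the $1$-skeleton $X^1$. If $G$ is a torsion group, or if the action is locally elliptic, then $G$ is finite and cyclic. In the locally elliptic case $G$, if nontrivial, fixes a $2$-cell.
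\end{theorem}

The locally elliptic case is \cite[Theorem 2]{Duda}. The proof below is self-contained, apart from basic facts on covering spaces, free groups and the topology of surfaces.

\subsection*{Related results}
The proof in \cite{Duda} is different for each condition. For \cftf{} and \cs{} it passes to a quadric and a systolic complex respectively, and shows, by a case analysis of ladders in disc diagrams, that certain concatenations of geodesics are geodesic. The \cs{} case also uses the fixed point theorem of Chepoi and Osajda \cite{CO}. The \ctts{} case relies on the theorem of Norin, Osajda and Przytycki \cite{NOP} about actions on $2$-dimensional CAT$(0)$ complexes. Finally, Huebschmann's description of elements of finite order \cite{Hue} is needed to reach Theorem~\ref{thm:A}. We use none of these tools.

Duda and Gui \cite{DG} have extended the method of concatenating geodesics to graphical \cftf{} complexes and to many graphical \cs{} complexes, and Gui \cite{Gui} has extended the CAT$(0)$ approach to graphical \ctts{} complexes. We do not treat the graphical setting, nor the results of \cite{Duda} on actions that are not free on the $1$-skeleton. For torsion subgroups of CAT$(0)$ groups see the recent preprint \cite{HIJKW}.

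Several of our ingredients are borrowed. Taking a rotation close to a half-turn, with order $3$ as the exceptional case, is an idea from \cite[Section 8]{Duda}. Curvature counts in diagrams go back to Lyndon \cite{Lyn}. Spherical diagrams and pictures are standard tools for proving asphericity \cite{CH,BP}, and diagrams on spheres with holes are used throughout \cite{Ols}. Studying a subgroup through the corresponding covering graph is in the spirit of \cite{Com}. What we add is Proposition~\ref{pr:main}, a form of asphericity that allows a few faces to read fractional powers of relators, and its application to commutators.

\subsection*{Idea of the proof of Theorem \ref{thm:B}}
A nontrivial element of finite order rotates the boundary of a $2$-cell. Suppose that $a$ rotates by between $2/5$ and $3/5$ of a full turn, and that a commutator $c=[a,g]$ is nontrivial of finite order. The relation $a\cdot ga^{-1}g^{-1}\cdot c^{-1}=1$ gives a spherical diagram over $X^1/G$ with three exceptional faces, each of which reads a fractional power of a relator.

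Normalise curvature so that the sphere has total curvature $12$. In the absence of cancellation, ordinary faces contribute at most $0$ and the exceptional ones at most $3$, $3$ and $5$. Since $3+3+5<12$, the diagram must cancel completely. Cancellation preserves the sum of the rotation angles, and the angles of $a$ and $ga^{-1}g^{-1}$ are opposite. So $c$ does not rotate at all, which is absurd. Hence in a torsion group $a$ is central, and the whole group preserves the boundary rotated by $a$. An element such as $a$ exists unless $G$ has exponent $3$, and that case takes a few lines.

\subsection*{Structure of the paper}
Section~\ref{sec:sc} restates the small cancellation conditions in terms of lines in a tree. In Section~\ref{sec:rot} we define rotations and state the key proposition, which is proved in Section~\ref{sec:curv}. Section~\ref{sec:fix} applies it to elements of finite order and to commutators. The theorems are deduced in Section~\ref{sec:proofs}.

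\section{Small cancellation}\label{sec:sc}

Our conventions are those of \cite{MW,Duda}. Complexes are combinatorial and $2$-dimensional, and attaching maps are immersions. A nontrivial path $P\to X$ is a \emph{piece} if it factors through the boundaries $\partial R$, $\partial R'$ of $2$-cells in such a way that no homeomorphism $\partial R\to\partial R'$ commutes with the maps from $P$ and the maps to $X$. A disc diagram $D\to X$ is \emph{reduced} if it sends pieces to pieces.

The condition $C(p)$ says that no boundary cycle of a $2$-cell is a concatenation of fewer than $p$ pieces. The condition $T(q)$ says that no reduced disc diagram has an internal vertex of valence $\delta$ with $2<\delta<q$. As $T(3)$ is vacuous, we are dealing with $C(p)$--$T(q)$ complexes for
\[
(p,q)\in\{(6,3),(4,4),(3,6)\},\qquad\text{so that}\quad \tfrac1p+\tfrac1q=\tfrac12 .
\]

Until the end of Section~\ref{sec:fix}, $X$ is a simply connected complex of this kind, and $G$ is \emph{any} group acting on $X$ by automorphisms such that no nontrivial element fixes a point of $X^1$. In particular, everything we prove for $G$ applies to its subgroups.

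Let the tree $\T$ be the universal cover of $X^1$, with deck group $N$. Let $F$ be the group of all lifts to $\T$ of elements of $G$. Then $F/N=G$, and $F$ acts freely on $\T$. Thus $F$ is the fundamental group of the graph $\Gamma=\T/F$, and it is free.

Running around the boundary of a $2$-cell $R$ gives a bi-infinite immersed path in $X^1$. The image $L\subset\T$ of any lift of this path is called a \emph{relator line}, and $|L|$ denotes the length of $\partial R$. This number depends only on $L$: if boundaries of different lengths gave the same line, the shorter one would be a piece, contrary to $C(p)$. An \emph{overlap} is a nontrivial finite edge path without backtracking that lies in two distinct relator lines.

\begin{lm}\label{lm:sc}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item A segment of a relator line $L$ that is a concatenation of at most $p-1$ overlaps has length less than $|L|$.
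\item Let $\delta\geq2$. For $i\in\Z/\delta\Z$, let $e_i$ be edges at a common vertex of $\T$ and let $L_i$ be relator lines, with $e_i\neq e_{i+1}$, $e_i\cup e_{i+1}\subset L_i$ and $L_i\neq L_{i+1}$. Then either $\delta\geq q$, or $\delta=2$ and $q\neq6$.
\end{enumerate}
\end{lm}

\begin{proof}
An overlap $P\subset L\cap L'$ projects to a piece. Indeed, $P$ factors through the boundaries $\partial R$, $\partial R'$ covered by $L$, $L'$. A homeomorphism as in the definition of a piece would lift to a homeomorphism $L\to L'$ over $X^1$ that is the identity on $P$. Uniqueness of lifts would then give $L=L'$.

If (a) failed, an initial subsegment of length $|L|$ would project to a boundary cycle made of fewer than $p$ pieces.

In (b) each $e_i$ is an overlap, so $|L_i|\geq3$ by (a). Suppose that $\delta\geq3$. For each $i$ take a copy of a polygon giving $L_i$, and glue these in cyclic order along the edges $e_i$. The result is a disc diagram in $X$ with an internal vertex of valence $\delta$. Its only pieces are the $\delta$ glued edges, so it is reduced, and $\delta\geq q$. If $\delta=2$, running through the sequence twice gives a configuration with $\delta=4$, so $q\leq4$. (This last observation is due to Pride \cite{Pri}.)
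\end{proof}

\section{Rotations}\label{sec:rot}

The group $F$ permutes the relator lines and preserves the numbers $|L|$. The stabiliser $F_L$ of a relator line $L$ acts freely on $L$, hence by translations. We may therefore orient all relator lines $F$-invariantly. Let $r_L\in N\cap F_L$ be the deck transformation translating $L$ by $|L|$ in the positive direction. Then $F_L$ is infinite cyclic, and $tr_Lt^{-1}=r_{tL}$ for $t\in F$. Since $X$ is simply connected, the elements $r_L$ generate $N$.

\begin{df}
A \emph{rotation} is a nontrivial element $f\in F$ that preserves a relator line $L$. This line is the axis of $f$ in $\T$, so it is determined by $f$. The \emph{angle} $\rho(f)\in\mathbb{Q}\setminus\{0\}$ is the signed translation length of $f$ along $L$, divided by $|L|$. We put
\[
\sigma(f)=\rho(f)\,[L],
\]
an element of the rational vector space whose basis is the set of $F$-orbits $[L]$ of relator lines. The \emph{weight} of $f$ is
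\[
\omega(f)=\begin{cases}
0&\text{if }\rho(f)\in\Z,\\
3&\text{if }\operatorname{dist}(\rho(f),\Z)\geq 2/5,\\
5&\text{otherwise.}
\end{cases}
\]
\end{df}

The functions $\rho$, $\sigma$ and $\omega$ are invariant under conjugation in $F$. Inversion changes the sign of $\rho$ and $\sigma$, and preserves $\omega$.

\begin{pr}\label{pr:main}
Let $f_1,\dots,f_n$ be rotations with $\sum\omega(f_i)<12$. If $f_1\cdots f_n=1$, then $\sum\sigma(f_i)=0$.
\end{pr}

The proof occupies the next section. Every element of $N$ is a product of rotations $r_L^{\pm1}$, and these have weight $0$ and angle $\pm1$. So the proposition has the following consequence.

\begin{cor}\label{cor:main}
Let $f_1,\dots,f_n$ be rotations with $\sum\omega(f_i)<12$. If $f_1\cdots f_n\in N$, then all coordinates of $\sum\sigma(f_i)$ are integers.\qed
\end{cor}

\section{Curvature}\label{sec:curv}

The conjugacy class of a rotation $f$ with axis $L$ is represented by the immersed cycle $L/\langle f\rangle\to\Gamma$, directed as $f$ translates. We call it the \emph{cycle of $f$}.

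\begin{df}
A \emph{spherical diagram} is a finite connected graph $M$ in the oriented $2$-sphere, together with a combinatorial map $M\to\Gamma$ and a rotation labelling each face, such that the oriented boundary of each face maps to the cycle of its label.
\end{df}

The first lemma is a version of van Kampen's lemma, with the usual proof by pictures.

\begin{lm}\label{lm:vk}
If $f_1,\dots,f_n$ are rotations with $f_1\cdots f_n=1$, then this list can be partitioned into sublists, each of which is the list of face labels of a spherical diagram.
\end{lm}

\begin{proof}
Let $\Sigma$ be the sphere with $n$ open discs removed. Since $f_1\cdots f_n=1$, there is a map $\Sigma\to\Gamma$ that restricts to the cycle of $f_i$ on the boundary of the $i$-th disc. Make it transverse to the midpoints of the edges of $\Gamma$, keeping it fixed on $\partial\Sigma$. The preimage of the midpoints is a finite disjoint union of circles, which we ignore, and arcs. As $\Sigma$ is oriented, at the two ends of an arc the boundary cycles traverse one edge of $\Gamma$ in opposite directions.

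Regard the discs and the arcs as the vertices and edges of a graph in the sphere. Its components partition the list. Consider one component on its own, and let $M$ be its dual graph. Then $M$ is connected, with one face around each disc of the component and one edge across each arc. Map this edge to the edge of $\Gamma$ corresponding to the arc, in such a way that the face around the $i$-th disc reads the cycle of $f_i$. Two edges that are consecutive around a vertex of $M$ are consecutive along a face, so the map is well defined on vertices.
\end{proof}

Let $e$ be an edge of a spherical diagram, and let $\tilde e\subset\T$ be a lift of its image in $\Gamma$. The face boundaries traverse $e$ twice, once in each direction; both traversals may belong to the same face. Continuing either traversal indefinitely around its face, forwards and backwards, and lifting through $\tilde e$, we obtain a relator line. Call $e$ \emph{cancellable} if the two lines so obtained coincide. This does not depend on the choice of $\tilde e$.

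\begin{lm}\label{lm:euler}
If a spherical diagram $M$ has no cancellable edge, then the weights of its face labels sum to at least $12$.
\end{lm}

\begin{proof}
Face boundaries are immersed, so $M$ has no vertex of valence $1$. It is not a circle, since then every edge would be cancellable. Hence the vertices of valence at least $3$ cut $M$ into paths, which we call \emph{branches}. A lift of a branch to $\T$ lies in the two distinct lines given by its first edge, so it is an overlap. The corners of the faces at a vertex of valence $\delta$ lift to a configuration as in Lemma~\ref{lm:sc}(b). So the endpoints of branches have valence at least $q$, and if $q=6$ then every branch is a single edge.

Suppose that $M$ has $v$ vertices of valence at least $3$, $b$ branches and $k$ faces. Let $d_i\geq1$ be the number of branches in the boundary of the $i$-th face, counted with multiplicity. Then $\sum d_i=2b\geq qv$, and Euler's formula gives
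\[
2=v-b+k\leq k-\Bigl(1-\frac2q\Bigr)b=k-\frac{2b}{p}=\sum_{i=1}^k\Bigl(1-\frac{d_i}{p}\Bigr).
\]
It therefore suffices to show that a face with $d$ branches and label $f$ satisfies
\begin{equation}\label{eq:face}
6(1-d/p)\leq\omega(f).
\end{equation}

The boundary of the face lifts to the axis $L$ of $f$. This divides $L$ into a sequence of overlaps, which $f$ shifts by $d$ places. Any $d$ consecutive overlaps have total length $|\rho(f)|\,|L|$, so the average length of a run of $p-1$ consecutive overlaps is $(p-1)|\rho(f)|\,|L|/d$. By Lemma~\ref{lm:sc}(a) each such run is shorter than $|L|$. Thus
\begin{equation}\label{eq:d}
d>(p-1)\,|\rho(f)|.
\end{equation}

If $\omega(f)=0$, then $|\rho(f)|\geq1$, so $d\geq p$ by \eqref{eq:d}, and \eqref{eq:face} holds. If $\omega(f)=5$, then \eqref{eq:face} holds because $d\geq1$ and $p\leq6$.

If $\omega(f)=3$, then $|\rho(f)|\geq2/5$, and we need $d\geq p/2$. Inequality \eqref{eq:d} gives $d\geq3$ for $p=6$, and $d\geq2$ for $p=4$. For $p=3$ the branches are single edges, so $|L|\geq3$ by Lemma~\ref{lm:sc}(a), and $d=|\rho(f)|\,|L|\geq6/5$. Hence $d\geq2$.
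\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:main}]
Take a counterexample with $n$ minimal. By Lemma~\ref{lm:vk} there is a spherical diagram $M$ with at most $n$ faces, whose labels have total weight less than $12$ and nonzero sum of $\sigma$. By Lemma~\ref{lm:euler} it has a cancellable edge $e$.

Orient $e$, and write the two face boundaries through it as loops $e\alpha$ and $\beta e^{-1}$ based at its initial vertex. Lifted from the initial vertex of $\tilde e$, these loops define elements $f',f''\in F$ conjugate to the labels of the faces. As $e$ is cancellable, $f'$ and $f''$ have the same axis $L$. They translate it in opposite directions, so their angles have opposite signs and they are not conjugate. In particular, the faces on the two sides of $e$ are different.

Delete $e$. The graph stays connected, and the two faces merge into one, whose boundary $\beta\alpha$ represents $f''f'\in F_L$. If $f''f'=1$, then $\sigma(f')+\sigma(f'')=0$. Otherwise $f''f'$ is a rotation, and
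\[
\sigma(f''f')=\sigma(f')+\sigma(f''),\qquad \omega(f''f')\leq\omega(f')+\omega(f'').
\]
The inequality is an equality if one of the two angles is an integer; if neither is, it follows from $5<3+3$.

The face boundaries of a connected graph in the sphere, suitably ordered and joined to a base point, have trivial product in its fundamental group. Apply this to $M$ with $e$ deleted, map to $\Gamma$, and omit the factor coming from the merged face if it is trivial. We obtain fewer than $n$ rotations with product $1$, total weight less than $12$ and nonzero sum of $\sigma$. This contradicts minimality.
\end{proof}

\section{Elements of finite and infinite order}\label{sec:fix}

A \emph{rim} is an $N$-orbit of relator lines. Rims correspond to boundary cycles of $2$-cells of $X$, so that $2$-cells with the same boundary give the same rim. The group $G=F/N$ permutes the rims, and the stabiliser of the rim $NL$ is the image $G_L$ of $F_L$ in $G$.

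\begin{lm}\label{lm:stab}
A rotation lies in $N$ if and only if its angle is an integer. The group $G_L$ is finite and cyclic, and if it has order $m$, then $F_L$ is generated by a rotation of angle $1/m$.
\end{lm}

\begin{proof}
A rotation with axis $L$ and integer angle is a power of $r_L$, so it lies in $N$. The converse is Corollary~\ref{cor:main} with $n=1$. Hence $G_L\cong F_L/\langle r_L\rangle$, which gives the remaining claims.
\end{proof}

The next lemma is known in substance: compare \cite{Hue} for existence and \cite[Sections 9 and 10]{Duda} for uniqueness. Both parts follow from Proposition~\ref{pr:main}.

\begin{lm}\label{lm:fix}
A nontrivial element $g\in G$ of finite order fixes exactly one rim. Consequently, every element commuting with $g$ fixes that rim.
\end{lm}

\begin{proof}
To prove the first assertion we may assume that $G=\langle g\rangle$. This shrinks $F$, but does not change $\T$, $N$ or the rims.

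\emph{Uniqueness.} Suppose that $g$ fixes $NL$ and $NL'$. Lift it to rotations $f\in F_L$ and $f'\in F_{L'}$. Then $f^{-1}f'\in N$, and the two factors have total weight at most $10$. By Corollary~\ref{cor:main}, the vector $\rho(f')[L']-\rho(f)[L]$ has integer coordinates. Since $f\notin N$, we have $\rho(f)\notin\Z$, and so $[L']=[L]$. As $F=N\langle f\rangle$, this means that $L'\in NL$.

\emph{Existence.} If a nontrivial power of $g$ fixes a rim, then by uniqueness so does $g$. We may thus assume that $g$ has prime order $\ell$. Lift $g$ to $t\in F$, and write $t^\ell=r_1\cdots r_s$, where $r_i=r_{L_i}^{\varepsilon_i}$ and $\varepsilon_i=\pm1$. For a rim $C$, let $k(C)$ be the sum of the $\varepsilon_i$ with $L_i\in C$. Since $t$ commutes with $t^\ell$, we have
\[
(tr_1t^{-1})\cdots(tr_st^{-1})\,r_s^{-1}\cdots r_1^{-1}=1 .
\]
All factors lie in $N$ and have weight $0$. Apply Proposition~\ref{pr:main} with the trivial group in place of $G$, so that $F$ becomes $N$ and the basis vectors are the rims. It gives $k(g^{-1}C)=k(C)$ for every $C$.

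Suppose that $g$ fixes no rim. Then each $F$-orbit of relator lines consists of $\ell$ rims with the same value of $k$, so the sum of the $\varepsilon_i$ over the orbit is divisible by $\ell$. Modulo $[F,F]$, the element $r_L$ depends only on the $F$-orbit of $L$. Therefore $t^\ell\equiv u^\ell$ modulo $[F,F]$ for some $u\in N$. The abelianisation of a free group is torsion-free, so $t\in u[F,F]$. But $[F,F]\subset N$, as $F/N$ is cyclic. Hence $t\in N$ and $g=1$, a contradiction.
\end{proof}

\begin{lm}\label{lm:comm}
Let $a\in G$ be the image of a rotation $f$ of weight $3$. For every $g\in G$, the commutator $aga^{-1}g^{-1}$ is trivial or has infinite order.
\end{lm}

\begin{proof}
Suppose that it is nontrivial of finite order. By Lemmas~\ref{lm:fix} and~\ref{lm:stab} it is the image of a rotation $h$ with $\rho(h)\notin\Z$. Lift $g$ to $t\in F$. Then
\[
f\cdot(tf^{-1}t^{-1})\cdot h^{-1}\in N,
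\]
and the three factors have total weight at most $3+3+5=11$. By Corollary~\ref{cor:main}, the vector $\sigma(f)-\sigma(f)-\sigma(h)=-\sigma(h)$ has integer coordinates. This contradicts $\rho(h)\notin\Z$.
\end{proof}

\section{Proofs of Theorems \ref{thm:B} and \ref{thm:A}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If a nontrivial element fixes a point, that point is interior to a $2$-cell. The element permutes the finitely many vertices of this cell, so some positive power of it fixes a vertex and is trivial. Thus $G$ is a torsion group under either hypothesis. Assume that $G\neq1$. We show that $G$ fixes a rim; by Lemma~\ref{lm:stab} it is then finite and cyclic.

Suppose first that some element has order other than $1$ and $3$. By Lemma~\ref{lm:fix} it lies in some $G_L$, and the order $m$ of $G_L$ is then neither $1$ nor $3$. Hence
\[
\frac25\leq\frac{\lfloor m/2\rfloor}{m}\leq\frac12 .
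\]
By Lemma~\ref{lm:stab}, $F_L$ contains a rotation of angle $\lfloor m/2\rfloor/m$. It has weight $3$, and its image $a\in G_L$ is nontrivial. As $G$ is a torsion group, Lemma~\ref{lm:comm} shows that $a$ is central. By Lemma~\ref{lm:fix}, $G$ fixes the rim $NL$.

Suppose now that $G$ has exponent $3$. We use the classical fact that conjugate elements of such a group commute. Indeed, $xyx=y^{-1}x^{-1}y^{-1}$ for all $x,y\in G$, so for $b=gag^{-1}$ we get
\[
ab=(aga)g^{-1}=g^{-1}a^{-1}g=g(ga^{-1}g)=g(ag^{-1}a)=ba .
\]
Take $a\neq1$, let $C$ be the rim that it fixes, and let $g\in G$. By Lemma~\ref{lm:fix}, $b=gag^{-1}$ fixes $C$. It also fixes $gC$, so $gC=C$ by uniqueness. Thus $G$ fixes $C$.

Finally, if the action is locally elliptic, a generator of $G$ fixes an interior point of a $2$-cell, and $G$ preserves that cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The hypothesis means that the presentation complex satisfies $C(p)$--$T(q)$ for one of our three pairs $(p,q)$. Let $X$ be its universal cover. By uniqueness of lifts, pieces of $X$ project to pieces, and hence reduced disc diagrams project to reduced disc diagrams. So $X$ satisfies $C(p)$--$T(q)$ too. A torsion subgroup acts freely on $X$ by deck transformations, and it is finite and cyclic by Theorem~\ref{thm:B}.
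\end{proof}

\end{document}
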